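# Measure-resend authenticated semi-quantum key distribution with optimal qubit efficiency

Claude

*Autonomous unpublished manuscript*

## Abstract

Chang, Lu and Hwang gave a single-photon protocol for measure-resend authenticated semi-quantum key distribution (ASQKD). It has qubit efficiency 1/6, needs a pre-shared key longer than the distributed key, and is proved robust against collective attacks. We show that the optimal asymptotic qubit efficiency of measure-resend protocols is exactly $\log_2\omega=0.5514\ldots$, where $\omega^3=\omega^2+1$. We approach this value with a single-photon protocol that uses no classical channel and is $\varepsilon$-secure against all attacks. It needs $O(\log(1/\varepsilon))$ pre-shared bits, however long the distributed key is. The matching upper bound holds even when entanglement and free authenticated discussion are allowed.

## 1 Introduction

Semi-quantum key distribution (SQKD) lets a quantum Alice share a secret key with a Bob whose quantum abilities are limited. Boyer et al. [1, 2] introduced it in 2007. In their measure-resend setting, Bob can measure photons in the Z basis, generate Z-basis photons and reflect photons, but he cannot store or reorder them. In 2009, Zou et al. [3] showed that Alice needs only the state $|+\rangle$. Yu et al. [4] in 2014 and Li et al. [5] in 2016 used pre-shared keys for authentication, obtaining ASQKD protocols with qubit efficiencies 1/10 and 1/9. In 2020, Chang et al. [6] reached 1/6 with single photons, and other ASQKD protocols appear in [7, 8]. Qubit efficiency here means key bits per qubit generated by either participant.

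The best efficiency that we know of in the measure-resend setting is that of Wang, Gong and Shao [9], whose SQKD protocols use a free authenticated channel. Almost every photon that Alice sends yields a key bit. Bob regenerates each such photon, so the efficiency tends to 1/2. No protocol can do better if its key comes only from the bits that Bob measures and resends.

This paper has four results. First, the proposed protocol passes 1/2 and approaches 0.5514…. A reflection generates no qubit, and Bob's choice between reflecting and measuring carries information. Alice recovers both this choice and his outcomes by measuring a constant number of photons jointly. Second, the pre-shared key has $O(\log(1/\varepsilon))$ bits, which is optimal up to a constant factor, and no classical channel is used. Third, security holds in trace distance against arbitrary attacks, and a small constant noise rate is tolerated. Finally, no measure-resend protocol is asymptotically more efficient.

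We use several known ideas. Krawec [10] drew key from Bob's choice of operation, and Krawec and Iqbal [11] reduced two-way SQKD to one-way protocols. Our frame code is an instance of compression with quantum side information [12], built by random binning [13]. Encrypted syndromes, confirmation tokens and key renewal come from quantum key recycling [14, 15]. The test is a state verification procedure in the sense of [16], and its analysis uses the low-weight superposition argument of Bouman and Fehr [17]. The attack behind the upper bound extends the CNOT attack of [1].

Section 2 describes the protocol and Section 3 proves it secure. Section 4 compares it with earlier protocols and then with all possible ones. Section 5 gives the conclusions.

## 2 Proposed measure-resend ASQKD protocol

A photon is a qubit, as in [6]. We do not model multi-photon signals or side channels, and a missing photon causes an abort. Every photon that Alice sends and every photon that Bob prepares counts as one generated qubit. Detectors and internal workspace are not counted.

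Logarithms are binary, and $h$ is the binary entropy. Let $\omega=1.4655\ldots$ be the real root of $\omega^3=\omega^2+1$, and put
$$\eta=\log\omega,\qquad q=\omega^{-3}=0.3176\ldots$$
Then $1-q=\omega^{-1}$. For $0\le y\le1$, Gibbs' inequality gives
$$h(y)\le y\log\frac1q+(1-y)\log\frac1{1-q}=\eta(1+2y),\tag{1}$$
with equality at $y=q$.

### 2.1 Frame codes

Alice sends $|+\rangle$. With probability $p$, Bob measures it and resends the result, and otherwise he reflects it. His *pattern* bit $s_i$ is 1 if he measures. His *record* $x_i$ is the result, or $*$ if he reflects. Without noise, the record has distribution
$$P(*)=1-p,\qquad P(0)=P(1)=p/2,$$
with entropy $H_p=h(p)+p$.

A *frame* is a group of $a$ photons. An $(a,r,\beta)$ *frame code* has two parts:

- a joint distribution of a pattern $s\in\{0,1\}^a$ and a selector $\sigma\in\{0,1\}^r$, under which the $s_i$ are independent with mean $p$ and $\sigma$ is uniform;
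- for each $\sigma$, a measurement of the returned frame. Without noise, it must output Bob's record with overall probability at least $1-\beta$.

Measuring one photon in the Z basis is a $(1,0,1-p)$ frame code. The next lemma gives a better one.

**Lemma 1.** Let $p=2q$, $0<\kappa\le1/25$ and $\beta>0$. There is an $(a,r,\beta)$ frame code with $r\le(H_p-h(q)+\kappa)a$.

*Proof.* Let $y$ be the string that an X-basis measurement of the returned frame would give, with 1 denoting $|-\rangle$. Then $y_i=0$ if $s_i=0$, and $y_i$ is uniform if $s_i=1$, whatever Bob's result was. Hence
$$H(s_i|y_i)=H_p-h(q)=0.679\ldots,\qquad H(s_i)=h(p)=0.946\ldots$$
Put $r=\lfloor(H_p-h(q)+\kappa)a\rfloor$, so that the limit of $r/a$ lies strictly between these entropies. For a uniformly random function $F:\{0,1\}^a\to\{0,1\}^r$, the random binning theorems [13] say that two quantities then tend to zero in expectation as $a\to\infty$. One is the error of the best decoder $D$ of $s$ from $(y,F(s))$. The other is the statistical distance of $F(s)$ from uniform.

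Fix $a$ and $F$ for which their sum is at most $\beta/2$. Couple $F(s)$ maximally with a uniform $\sigma$. Then $\Pr[D(y,\sigma)\ne s]\le\beta/2$.

Alice does not measure $y$. She performs the projective measurement whose projector $Q_{\hat s}$ is the sum of the X-basis projectors with $D(y,\sigma)=\hat s$. She then measures in the Z basis the photons with $\hat s_i=1$.

Let $|\chi_x\rangle$ be the returned state for the record $x$. It lies in the range of the projector for the correct Z results. She therefore outputs $x$ with probability at least
$$|\langle\chi_x|Q_s|\chi_x\rangle|^2\ge 1-2\Pr[D(y,\sigma)\ne s\mid s,\sigma].$$
Averaging gives $1-\beta$. ∎

### 2.2 One block

Alice and Bob keep a common *pool* of secret bits, initially the pre-shared key. A *block* has $M$ frames and $b=aM$ photons. It withdraws bits from the pool and deposits more. Its record $x$ is written with $2b$ bits.

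The constants are chosen in the following order, independently of $M$.

1. Fix $0<\kappa\le1/25$ and write $u=\lfloor\kappa b\rfloor$. For some $\lambda=\lambda(\kappa)\in(0,1)$ and all large $b$, there are linear codes of length $2b$ with a $u$-bit syndrome $\mathrm{syn}$ that correct $2\lambda b$ errors in polynomial time [18].
2. Choose a frame code with $\beta\le\lambda/4$. **Version I** takes $p=2q$ and the code of Lemma 1. **Version II** takes $p=1-\lambda/4$ and the one-photon code.
3. Put $\Lambda=\max_{z\in\{*,0,1\}}\log(1/P(z))$. Choose $0<\tau\le\lambda/4$ with $3\tau\Lambda+h(\tau)\le\kappa$. Let $\gamma>0$ be the constant of Lemma 2 below.

Put $f=\tau^2\gamma M/4$ and $\ell=\lfloor(H_p-3\kappa)b\rfloor$. Two hash families are used. For the first, split $x$ into $d=\lceil2b/u\rceil$ elements $x^{(j)}$ of $GF(2^u)$ and set $\mathrm{tag}_\alpha(x)=\sum_{j=1}^d x^{(j)}\alpha^j$, a Wegman–Carter tag [19]. The second is the two-universal family $G_g(x)$, the first $\ell$ bits of the product $gx$ in $GF(2^{2b})$.

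**Step 1.** Both participants withdraw selectors $\sigma_1,\dots,\sigma_M$, four $u$-bit strings $c_1,c_2,\alpha,w$, and a $2b$-bit string $g$. Bob draws the pattern of frame $j$ from its conditional distribution given $\sigma_j$. He aborts unless the weight of the whole pattern satisfies
$$\big||s|-pb\big|\le\kappa b/\Lambda.\tag{2}$$

**Step 2.** Alice sends $b$ photons in the state $|+\rangle$. Bob reflects each one, or measures and resends it, according to his pattern. He keeps the record $x$.

**Step 3.** Alice privately chooses to *test* each returned frame with probability $\tau$. In a tested frame, she measures each photon in an independent, uniformly random basis, Z or X. On any other frame $j$, she performs the frame code measurement for $\sigma_j$. Her outcomes, with $*$ on the tested frames, form an estimate $x'$.

**Step 4.** Bob sends
$$\big(\mathrm{syn}(x)\oplus c_1,\ \mathrm{tag}_\alpha(x)\oplus c_2\big).$$
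Alice removes the pads and uses the syndrome to correct $x'$ to a record $\hat x$. A tested frame *fails* if one of its photons has $\hat x_i=*$ and outcome $|-\rangle$, or $\hat x_i=z\in\{0,1\}$ and outcome $|1-z\rangle$. She accepts if all of the following hold:

- decoding succeeds, and $\mathrm{tag}_\alpha(\hat x)$ equals the received tag;
- at most $2\tau M$ frames were tested;
- at most $f$ tested frames fail.

**Step 5.** If Alice accepts, she deposits $(G_g(\hat x),g)$ and sends the password $w$. Bob accepts if the password that he receives is $w$, and he then deposits $(G_g(x),g)$. All other data of the block are erased. A participant who does not accept aborts the whole protocol.

The messages of Steps 4 and 5 are encoded with an efficient rate-1/2 code that corrects a constant fraction of errors. They are sent as Z-basis photons, $6u$ in total, so no classical channel is needed.

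For large $M$, a block withdraws at most $3b$ bits and generates at most $(1+p+7\kappa)b$ qubits. Its net gain is
$$\ell-Mr-4u\ge(H_p-r/a-8\kappa)b.$$
This is at least $(h(q)-9\kappa)b$ in Version I and at least $(1-8\kappa)b$ in Version II. Both bounds exceed $b/2$. Since $h(q)=\eta(1+2q)$,
$$\frac{\text{net gain}}{\text{generated qubits}}\ge\begin{cases}\eta-9\kappa&\text{in Version I,}\\ 1/2-9\kappa&\text{in Version II.}\end{cases}\tag{3}$$

### 2.3 The whole protocol

Suppose that $n$ key bits are wanted, with efficiency within $\delta$ of $\eta$ (Version I) or of 1/2 (Version II). The protocol has two phases. Within each phase, every block has one more frame than the preceding block. The starting sizes $M_1,M_2\ge6$ are fixed in Section 3.

- The first phase uses Version II with $\kappa=1/25$. It starts with $M_1$ frames and a pre-shared key of $k=3M_1$ bits. It ends when the pool has at least $3aM_2$ bits, where $a$ is the frame length of the second phase.
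- The second phase uses the chosen version with $\kappa=\delta/10$ and starts with $M_2$ frames. It ends when the pool has at least $n+k$ bits.

The output is the first $n+k$ bits of the pool. Of these, $n$ form the distributed key and $k$ form the next pre-shared key. The pool never runs out, because a block of $M\ge6$ frames needs at most $3aM$ bits and gains at least $aM/2\ge3a$.

## 3 Security analyses

Eve has unlimited quantum memory and computing power. She controls every photon, including its timing and order, and she learns who aborts. We use the trace-distance definition that allows one-sided aborts, as stated in [20]. Take the final joint state of the outputs and Eve, and replace every non-aborted output by the same fresh uniform string. The protocol is *$\varepsilon$-secure* if, for every attack, this changes the state by at most $\varepsilon$ in trace distance.

A channel is *$\nu$-noisy* if each passage of each photon is independently faulty with probability at most $\nu$. A faulty passage applies an arbitrary qubit channel.

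**Theorem 1.** There is an absolute constant $C$ with the following property. For each $0<\delta\le0.4$, there are $\nu>0$ and $n_0$ such that, for all $0<\varepsilon\le1/2$ and $n\ge n_0\log(1/\varepsilon)$, the protocol with suitable $M_1,M_2$:

1. uses $k\le C\log(1/\varepsilon)$ pre-shared bits and renews them;
2. is $\varepsilon$-secure against all attacks;
3. aborts with probability at most $\varepsilon$ on a $\nu$-noisy channel;
4. has qubit efficiency at least $\eta-\delta$ in Version I, and at least $1/2-\delta$ in Version II.

For fixed $\delta$, the running time is polynomial in $n$, and Alice holds only a constant number of photons at a time. In Version II she makes only single-photon X and Z measurements.

We first analyze the test, then one block, and then the sequence of blocks.

### 3.1 The test

Give Bob one qutrit per photon, with basis $|*\rangle,|0\rangle,|1\rangle$. His random operation equals the isometry
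$$|z\rangle\mapsto|\phi_z\rangle|z\rangle,\qquad|\phi_z\rangle=\sqrt{1-p}\,|*\rangle+\sqrt p\,|z\rangle\quad(z=0,1),\tag{4}$$
followed by a measurement of the qutrit, which gives his record. Whatever Eve sends him, the unmeasured qutrit lies in $V=\mathrm{span}\{\phi_0,\phi_1\}$. In an undisturbed run, the qutrit and the returned photon are in the state
$$|\psi\rangle=\big(|\phi_0\rangle|0\rangle+|\phi_1\rangle|1\rangle\big)/\sqrt2.$$
Let $\pi$ project onto $|\psi\rangle^{\otimes a}$. Let $\Omega$ be the operator for a frame passing the test against Bob's true record, compressed to $(V\otimes\mathbb C^2)^{\otimes a}$.

**Lemma 2.** There is $\gamma=\gamma(p)\in(0,1]$ such that $\Omega\le I-\gamma(I-\pi)$.

*Proof.* The failure operator of one photon is
$$W=\tfrac12\Big(|*\rangle\langle*|\otimes|-\rangle\langle-|+|0\rangle\langle0|\otimes|1\rangle\langle1|+|1\rangle\langle1|\otimes|0\rangle\langle0|\Big).$$
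For $|v\rangle=\sum_{z,y}v_{zy}|\phi_z\rangle|y\rangle$,
$$\langle v|W|v\rangle=\frac{1-p}4|v_{00}+v_{10}-v_{01}-v_{11}|^2+\frac p2\big(|v_{01}|^2+|v_{10}|^2\big).$$
This vanishes exactly on the multiples of $\psi$. Let $\gamma$ be the least nonzero eigenvalue of $W$ compressed to $V\otimes\mathbb C^2$. The operator $\Omega$ is the $a$-th tensor power of the compressed $I-W$. It fixes $\psi^{\otimes a}$, and all its other eigenvalues are at most $1-\gamma$. ∎

### 3.2 Security of one block

The *ideal block* differs from the real one in three ways.

- **(A)** Bob rejects any password that arrives before Alice has sent hers.
- **(B)** Bob skips the check (2). Instead, Alice is made to reject unless (2) holds, Bob has already sent his message, and $\hat x=x$.
- **(C)** If Alice accepts, both deposits are replaced by the same fresh uniform string.

**Lemma 3.** Fix the constants of Section 2.2. There are $c,\nu>0$ such that the following holds for all large $M$, provided the withdrawn bits are uniform and independent of Eve. For every attack, the real and ideal blocks are within trace distance $2^{-cM}$, even if each deposit is given to Eve as soon as it is made. On a $\nu$-noisy channel, the real block aborts with probability at most $2^{-cM}$.

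*Proof.* **Changes (A) and (B).** These matter only if one of four events occurs.

- Bob accepts a password that Alice has not sent. This has probability at most $2^{-u}$.
- Condition (2) fails. By Hoeffding's inequality, this has probability at most $2e^{-2\kappa^2b/\Lambda^2}$.
- Alice accepts before Bob has sent his message. The pad $c_2$ is then still uniform and independent of everything else, so this has probability at most $2^{-u}$.
- Alice accepts $\hat x\ne x$ after Bob has sent his message. Because of $c_2$, the strings $x$ and $\hat x$ and Eve's change to the padded tag are jointly independent of $\alpha$. Acceptance makes $\alpha$ a root of a nonzero polynomial of degree at most $d$. This has probability at most $d\,2^{-u}$.

From now on (A) and (B) are in force. We show that (C) has little effect.

**An equivalent experiment.** Bob's pattern bits are independent with mean $p$. We may therefore let him apply (4), measure his qutrits later, and only then draw the selectors from their conditional distribution given $s$. His padded message is uniform and independent of his other data. We may let him send a uniform string and define $c_1,c_2$ afterwards from that string, $x$ and $\alpha$. Alice reveals nothing about her measurements before her decision, so these can also be postponed.

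Consider the moment when Alice has received all $b$ photons and the message. By (B), only the branch in which Bob has finished Step 2 and sent his message can lead to acceptance. Give Eve a purification of this branch. Its state is a vector $|\Psi\rangle$ of norm at most 1 in
$$(V\otimes\mathbb C^2)^{\otimes b}\otimes\mathcal L\otimes\mathcal E,$$
where $\mathcal L$ holds the participants' copies of the messages and $\mathcal E$ is Eve's system. This uses no assumption about her attack. Alice's test set $T$ and her bases are independent of $\Psi$. Since acceptance requires $\hat x=x$, we may evaluate the tests against $x$.

**Few untested frames are bad.** Imagine measuring $\{\pi,I-\pi\}$ on every untested frame, and call the second outcome *bad*. Let $N_f$ count failed tested frames and $N_b$ count bad untested frames. With $\theta=1+\tau\gamma/2$, the expectation of $2^{-N_f}\theta^{N_b}$ over this branch is $\langle\Psi|O^{\otimes M}|\Psi\rangle$, where
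$$O=\tau\frac{I+\Omega}2+(1-\tau)\big(\pi+\theta(I-\pi)\big).$$
By Lemma 2,
$$0\le O\le\pi+\big[\tau(1-\gamma/2)+(1-\tau)\theta\big](I-\pi)\le I.$$
Markov's inequality and $\log\theta\ge\tau\gamma/2$ now give
$$\Pr[N_f\le f,\ N_b>\tau M]\le2^f\theta^{-\tau M}\le2^{-\tau^2\gamma M/4}=:\varepsilon_1.\tag{5}$$

Let $o$ list $T$, Alice's bases and outcomes on $T$, and Bob's record on $T$. Keep only those $o$ with $|T|\le2\tau M$ and $N_f\le f$. Let $\Psi_o$ be the corresponding unnormalized vector, including the probability of the random choices. Let $\tilde\Psi_o$ be its projection onto $N_b\le\tau M$. By (5) and the Cauchy–Schwarz inequality,
$$\frac12\sum_o\big\||\Psi_o\rangle\langle\Psi_o|-|\tilde\Psi_o\rangle\langle\tilde\Psi_o|\big\|_1\le\sum_o\|\Psi_o\|\,\|\Psi_o-\tilde\Psi_o\|\le\sqrt{\varepsilon_1}.\tag{6}$$

**Eve's information.** Decompose $\tilde\Psi_o=\sum_J\Psi_{o,J}$ orthogonally according to the set $J$ of bad frames. There are at most $2^{Mh(\tau)}$ terms, so
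$$|\tilde\Psi_o\rangle\langle\tilde\Psi_o|\le2^{Mh(\tau)}\sum_J|\Psi_{o,J}\rangle\langle\Psi_{o,J}|.$$
In $\Psi_{o,J}$, every frame outside $T\cup J$ is in the pure state $\psi^{\otimes a}$. Bob's record on these frames thus has the product distribution $P$ and is independent of all the other frames and of Eve.

If $x$ satisfies (2), then $\prod_iP(x_i)\le2^{-(H_p-\kappa)b}$. The frames in $T\cup J$ contain at most $3\tau b$ photons. Omitting their factors multiplies this product by at most $2^{3\tau\Lambda b}$. Hence Eve's unnormalized state $\tilde\rho_x$ for such a record satisfies
$$\tilde\rho_x\le2^{Mh(\tau)+3\tau\Lambda b-(H_p-\kappa)b}\,\varsigma\le2^{-(H_p-2\kappa)b}\,\varsigma.\tag{7}$$
Here $\varsigma$ is the reduced state on $\mathcal E$ of $\sum_{o,J}|\Psi_{o,J}\rangle\langle\Psi_{o,J}|$, and $\mathrm{tr}\,\varsigma\le1$.

The remaining acceptance conditions are decided by operations on the participants' systems, controlled by the classical record. Imposing them removes every $x$ that violates (2), and can only decrease the other $\tilde\rho_x$ in operator order. So (7) holds for all $x$ on the accepting branch.

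The leftover hash lemma [21] states the following. Suppose that a subnormalized state $\sum_x|x\rangle\langle x|\otimes\rho_x$ satisfies $\rho_x\le2^{-t}\varsigma$ for all $x$, with $\mathrm{tr}\,\varsigma\le1$. Then an $\ell$-bit two-universal hash value and its independent uniform seed are jointly within $2^{(\ell-t)/2}$ of being uniform and independent of $\mathcal E$.

Neither $g$ nor $w$ has been used before Alice's decision. By (6) and (7), change (C) therefore alters the state by at most $2\sqrt{\varepsilon_1}+2^{-\kappa b/2}$. After her acceptance, Bob only checks a public password and makes the same deposit. If she rejects, (C) has no effect. All the error terms are exponentially small in $M$, which proves the first claim.

**Abort probability.** Choose $\nu$ so that $2a\nu\le\min\{\lambda/4,\tau\gamma/8\}$ and $\nu$ is at most half the error fraction corrected by the message code. On a $\nu$-noisy channel, the frames are independent.

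A frame of $x'$ is wrong with probability at most $\tau+2a\nu+\beta\le3\lambda/4$. If at most $\lambda M$ frames are wrong, the syndrome corrects them. A frame without faults never fails the test, so a frame is tested and fails with probability at most $2a\nu\tau\le f/(2M)$. Hoeffding's inequality applies to these two counts, to $|T|$, to (2) and to the message errors. It makes each cause of an abort exponentially unlikely. ∎

### 3.3 Proof of Theorem 1

Replace the blocks by ideal blocks, one at a time and in order. Suppose that the first $i-1$ blocks are ideal. By (A), neither participant starts block $i$ before Alice accepts block $i-1$. At that moment the pool, including Bob's pending deposit, is a common uniform string independent of Eve. Bob's pending password check involves only public data, so Eve can simulate it.

The unused part of the pool and all later blocks can be counted as part of an attacker who receives the deposits of block $i$. Thus Lemma 3 applies to block $i$.

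When all blocks are ideal, the outputs are exactly as the security definition requires. By the triangle inequality, the security error is at most twice the sum of the block errors. Treating the noisy channel as an attack, the same replacement bounds the abort probability by a constant times this sum.

In each phase the block errors form a geometric series. It therefore suffices to take
$$M_1=O(\log(1/\varepsilon)),\qquad M_2=O_\delta(\log(1/\varepsilon)),$$
where the first constant is absolute. This proves statements 1–3.

The first phase generates $O_\delta(\log(1/\varepsilon))$ qubits. The gains in the second phase grow linearly from block to block, so it has $O(\sqrt n)$ blocks. Its total gain is at most $n$ plus the gain of its last block. By (3), Version I generates at most
$$\frac n{\eta-0.9\delta}+O_\delta\big(\sqrt n+\log(1/\varepsilon)\big)$$
qubits. This is at most $n/(\eta-\delta)$ when $n_0$ is large enough. The same calculation applies to Version II with 1/2 in place of $\eta$. Finally, the frame code has constant size, and all other computations take polynomial time. ∎

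## 4 Comparison

**Table 1.** Measure-resend protocols distributing $n$ bits. The first three columns follow [6], where $m$ is a hash length and the efficiencies assume $m=n$.

| | Yu et al. [4] | Li et al. [5] | Chang et al. [6] | Wang et al. [9] | Version II | Version I |
|---|---|---|---|---|---|---|
| Quantum resource | Bell states | Bell states, single photons | Single photons | Single photons | Single photons | Single photons, joint measurement |
| Qubit efficiency | 1/10 | 1/9 | 1/6 | → 1/2 | → 1/2 | **→ 0.5514…** |
| Pre-shared bits | $3n+3m$ | $2n+2m$ | $n+2m$ | Authentication assumed | $O(\log\frac1\varepsilon)$ | $O(\log\frac1\varepsilon)$ |
| Classical channel | Public discussion | One authenticated bit | Two authenticated bits | Authenticated discussion | None | None |

Taking $m\ll n$ raises the count for [6] only to 1/3. The security results of [6] and [9] are robustness statements about attacks that cause no errors, whereas Theorem 1 bounds the trace distance for every attack. Our key is random, while in [6] Alice chooses it.

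The order of the pre-shared key length is optimal, by a standard argument. Consider a protocol without an authenticated channel that is $\varepsilon$-secure, aborts honestly with probability at most $\varepsilon\le1/4$, and outputs at least $k+2$ bits. Eve can guess the pre-shared key and play Alice's part. She then learns Bob's accepted output with probability at least $2^{-k}(1-2\varepsilon)$. Security limits this probability to $\varepsilon+2^{-k-2}$. Hence $k\ge\log(1/\varepsilon)-2$.

We now compare Version I with all protocols in the setting. A *measure-resend protocol* is any finite sequence of the following moves, where the next move may depend on all public information:

- a local operation, which is arbitrary and quantum for Alice, and classical and randomized for Bob;
- a message on a free authenticated public channel, or a Z-basis photon that Bob sends outside a slot;
- a *slot*, in which Alice sends a qubit that may be entangled with her memory. Depending on his private data, Bob reflects it or measures it in the Z basis. After measuring, he sends $|0\rangle$, $|1\rangle$ or nothing, and this choice may depend on the result.

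Discarding a photon counts as measuring it and ignoring the result. Bob has no delay line, so a reflected photon always returns in its own slot.

**Theorem 2.** Suppose that an $\varepsilon$-secure measure-resend protocol uses $k$ pre-shared bits and outputs $L$ bits. Suppose that, on an undisturbed channel, it aborts with probability at most $\varepsilon$ and generates $N$ qubits on average. Then
$$(1-4\varepsilon)L\le k+\eta N+2.$$

For a protocol that renews its pre-shared key, $L=n+k$. Thus $\limsup n/N\le\eta$ whenever $n\to\infty$, $\varepsilon\to0$ and $k=O(n)$.

*Proof.* **The attack.** In each slot, Eve applies a CNOT from the outgoing qubit to a fresh ancilla. If a photon returns, she applies a second CNOT from it and measures the ancilla. If the ancilla reads 1, she also measures the photon in the Z basis. If no photon returns, she just measures the ancilla. She records all public messages and all photons that Bob sends outside slots.

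Call a slot *quiet* if Bob reflects or resends the value that he measured, and *loud* otherwise. In a quiet slot, Eve learns only that it is quiet. In a loud slot, she learns his result and his reply. The joint state of Alice and Bob is the same as without the attack.

Let $E$ be Eve's classical data. Make Alice's local operations isometries, and let $A$ be everything that she holds. We track the conditional von Neumann entropy $H(A|E)$, which is initially at most $k$.

Local operations leave it unchanged. Bob's messages cannot increase it, by concavity. Alice's messages are outcomes of projective measurements. They cannot increase it either, by the Groenewold–Lindblad inequality [22]: such a measurement does not increase the average entropy of the post-measurement states. It remains to bound the increase in a slot.

**One slot.** Condition on Eve's earlier data. Write Alice's state as $\rho=\rho_R+\rho_M$, where the unnormalized terms correspond to Bob reflecting and measuring. Let $\mu=\mathrm{tr}\,\rho_M$, and let $l$ be the probability that the slot is loud. The expected number of generated qubits is at least $1+\mu-l$. We claim that the entropy increase $\Delta$ satisfies
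$$\Delta\le\eta(1+\mu-l).\tag{8}$$

Let $e$ be Eve's new observation. In a loud slot, we may replace Bob's reply by his measured value without changing the conditional entropy, because $e$ determines both. The average state after the slot is then
$$\rho'=\rho_R+\tfrac12\rho_M+\tfrac12Z\rho_MZ,$$
where $Z$ acts on the transmitted qubit. Let $z$ be the outcome of a Z-basis measurement of that qubit. Its distribution is the same for $\rho$ and $\rho'$. Relabel the outcomes so that $v=\Pr[z=0]\le1/2$. By the Holevo bound,
$$\Delta=H(\rho')-H(\rho)-I(A:e)\le H(\rho')-H(\rho)-I(z:e).\tag{9}$$

We bound $H(\rho')$ in two ways. First, $\rho'$ is a mixture of $\rho_R+\rho_M/2$ and $Z\rho_MZ/2$, with weights $1-\mu/2$ and $\mu/2$. The bound on the entropy of a mixture, followed by concavity, gives $H(\rho')\le H(\rho)+h(\mu/2)$.

Second, fully dephasing the qubit does not lower entropy and turns $\rho$ and $\rho'$ into the same state. By the Groenewold–Lindblad inequality, this state has entropy at most $H(\rho)+h(v)$. With $y=\min\{v,\mu/2\}$, we obtain
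$$H(\rho')-H(\rho)\le h(y).\tag{10}$$

Let $t_j$ be the probability that the slot is quiet and $z=j$. Then $t_0+t_1=1-l$ and $t_0\le v$. A loud observation determines $z$, so Gibbs' inequality gives, for every $0<\xi<1$,
$$I(z:e)\ge h(v)-t_0\log\frac1\xi-t_1\log\frac1{1-\xi}.\tag{11}$$

*Case $v\ge q$.* Take $\xi=v$ in (11). This gives
$$I(z:e)\ge(v-t_0)\log\frac1v+(1-v-t_1)\log\frac1{1-v}\ge l\log\frac1{1-v}\ge\eta l.$$
By (9), (10) and (1), $\Delta\le h(y)-\eta l\le\eta(1+2y-l)$.

*Case $v<q$.* Put $B(\xi)=\eta(1+2\xi)-h(\xi)$. This is the relative entropy of $(\xi,1-\xi)$ with respect to $(q,1-q)$, and it decreases on $[0,q]$. Taking $\xi=q$ in (11) gives
$$I(z:e)\ge h(v)-\eta(3t_0+t_1)\ge\eta l-B(v)\ge\eta l-B(y).$$
Hence $\Delta\le h(y)+B(y)-\eta l=\eta(1+2y-l)$.

In both cases, $2y\le\mu$ proves (8). Averaging over Eve's earlier data and summing over the moves shows that, at the end,
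$$H(A|E)\le k+\eta N.$$

**The key.** Let $K_A,K_B$ be the outputs, with an abort replaced by the zero string. By security and the bound on aborts, $(K_A,K_B,E)$ is within $2\varepsilon$ of $(U,U,E)$, where $U$ is uniform and independent of $E$.

Fano's inequality gives $H(K_B|K_A)\le2\varepsilon L+1$. Applied to a maximal coupling of $K_B$ and $U$ given $E$, it also gives $H(K_B|E)\ge L-2\varepsilon L-1$. Alice computes $K_A$ from $A$, and $K_B$ is classical. Therefore
$$(1-4\varepsilon)L-2\le I(K_A:K_B|E)\le I(A:K_B|E)\le H(A|E)\le k+\eta N.\qquad∎$$

## 5 Conclusions

The optimal asymptotic qubit efficiency of measure-resend semi-quantum key distribution is $\log_2\omega=0.5514\ldots$. Bob approaches it by measuring about 63.5% of the photons and reflecting the rest. The proposed protocol (1) reaches this limit with single photons, (2) needs only $O(\log(1/\varepsilon))$ pre-shared bits, which it renews, (3) uses no classical channel, and (4) is secure against all attacks. A version with only single-photon X and Z measurements approaches efficiency 1/2.

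These efficiencies are limits for long keys. We have not optimized the constants, and the frame length grows and the tolerated noise shrinks as the limit is approached. Photon loss, multi-photon signals and a Bob who can reorder photons lie outside both theorems.
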